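\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\bz}{\mathbf z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
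\numberwithin{equation}{section}

\title[Master equations with couplings of arbitrary growth]{Global well-posedness of deterministic displacement monotone master equations with couplings of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the master equation of a deterministic displacement monotone mean field game has a unique global classical solution on the compactly supported measures, with no growth condition on the running coupling, the initial datum or their derivatives. The game need not be potential, and the Hamiltonian need not be separable or strictly convex. We ask that its drift be Lipschitz in the state and that its kinetic part grow at comparable rates in all directions. Neither condition can be omitted. For the kinetic energy $\sum_i|p^i|^{m_i}/m_i$, $m_i\ge2$, the equation is globally solvable for all smooth displacement convex potentials if and only if the exponents are equal. For data with bounded second derivatives we obtain the solution on all of $\cP_2(\R^d)$, again without strict convexity. Uniqueness holds among all $C^1$ solutions.
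\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns classical solutions, on arbitrarily long time intervals, of the master equation of Lions \cite{Lions} for deterministic mean field games. Given a Hamiltonian $H(q,p,\mu)$ and an initial datum $u_0(q,\mu)$, one looks for a function $u(t,q,\mu)$ of time, a point $q\in\R^d$ and a probability measure $\mu$ such that
\begin{equation}\label{ME}
\left\{\begin{aligned}
&\partial_tu+H(q,D_qu,\mu)+\int_{\R^d}\nabla_wu(t,q,\mu)(y)\cdot D_pH\big(y,D_qu(t,y,\mu),\mu\big)\,\mu(dy)=0,\\
&u(0,\cdot,\cdot)=u_0 .
\end{aligned}\right.
\end{equation}
Our structural hypothesis is \emph{displacement monotonicity}, which for potential couplings is the displacement convexity of McCann \cite{McCann}. We ask how much else is needed.

A model case is
\[
H(q,p,\mu)=H_0(p)-\phi(q)-\phi_1*\mu(q),\qquad H_0,\ \phi,\ \phi_1\ \text{convex},\quad\phi_1\ \text{even}.
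\]
If there is no interaction, convexity makes the method of characteristics global whatever the growth of the data; see Rockafellar and Wolenski \cite{RW}. The theory of \eqref{ME}, in contrast, rests on global bounds for second derivatives. These already exclude $\phi_1(q)=|q|^4$.

Under the Lasry--Lions monotonicity condition, global classical solutions were built in \cite{CDLL,CCD}. Displacement monotone data appear under other names in \cite{CD,Ahuja}. Gangbo and M\'esz\'aros \cite{GM} solved \eqref{ME} on $\cP_2(\R^d)$ for separable, displacement convex potential games. Their data have essentially three derivatives and bounded Hessians, and $H$ is uniformly convex in $p$. Gangbo, M\'esz\'aros, Mou and Zhang \cite{GMMZ} removed the potential structure and the separability in the presence of individual noise. The result closest to ours is that of Bansil, M\'esz\'aros and Mou \cite{BMM}, which builds on \cite{MM} and covers \eqref{ME}, with or without common noise. There the second derivatives of the data are uniformly continuous, the derivatives of $D_qH$, $D_pH$ and $D_qu_0$ are bounded, $D^2_{pp}H\ge cI$ with $c>0$, and the costs are bounded below. Other works relax the monotonicity \cite{BM}, or allow nonlinear dynamics \cite{BWYY} or interactions through the controls \cite{JM,LLMS}. Meynard \cite{Meynard} lowers the regularity by passing to weak solutions, for gradients of linear growth. We know of no global result for \eqref{ME} which allows couplings of arbitrary growth.

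The difficulty is that monotonicity is an inequality between averages, so it controls only averages along the Hamiltonian flow. A general coupling is controlled only by the size of the support of $\mu$. Hence a few distant players may create a large force, which may send other players further still.

\subsection*{Summary of our main results}
Let $\cP_c$ be the set of compactly supported probability measures on $\R^d$. We assume that the data are displacement monotone, that they and their gradients in $(q,p)$ are $C^1$, and that $D_pH$ is Lipschitz in $(q,\mu)$. The last condition is automatic if $H=H_0(p)-f(q,\mu)$.

Our main result, Theorem \ref{thm:main}, gives a unique global classical solution on $\cP_c$ when $H_0=H(0,\cdot,\delta_0)$ satisfies the isotropy condition \eqref{H4}. This condition holds for every radial convex function, and for every convex function comparable to $|p|^m$, $m>1$, at infinity. In particular, for $H=|p|^2/2-f$, \emph{local regularity and displacement monotonicity of $f$ and $u_0$ are the only hypotheses}. For separable Hamiltonians, isotropy may be replaced by the requirement that the forces be locally bounded in terms of the first moment of $\mu$.

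It is natural to expect that isotropy is never needed, as in the case without interaction. Theorem \ref{thm:sharp} disproves this. Among the kinetic energies $\sum_i|p^i|^{m_i}/m_i$, exactly those with equal exponents give global solvability for all smooth displacement convex potentials. Solvability can fail even for $H_0(p)=|p|^2/2+(p^2)^4/4$, where $p=(p^1,p^2)\in\R^2$.

Theorem \ref{thm:P2} concerns $\cP_2(\R^d)$. It extends the main theorem of \cite{GM} and the deterministic case of \cite{BMM}. It needs no strict convexity of $H$, no uniform continuity and no lower bound on the costs, and the bounds on the second derivatives of the couplings may depend on the second moment of $\mu$. In both theorems uniqueness holds among all $C^1$ solutions, without any growth, Lipschitz or commutation condition.

The new estimate behind Theorem \ref{thm:main} is Proposition \ref{prop:B}. Each player is compared with one typical player, whose path is bounded by the averaged estimates. Isotropy implies that a player cannot travel far unless its momentum drops by a large factor. While the support is bounded, such a drop takes a definite time. This gives a time interval of fixed length on which the support is controlled, and that is enough to bound all momenta.

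We do not treat noise, and we do not claim that \eqref{H4} is necessary outside the family of Theorem \ref{thm:sharp}.

Section \ref{sec:prelim} lists the assumptions. Section \ref{sec:apriori} contains the a priori estimates, and Section \ref{sec:flow} constructs and differentiates the Hamiltonian flow. The well-posedness theorems are in Section \ref{sec:ME}, and the anisotropic counterexample is in Section \ref{sec:sharp}. Appendix \ref{app} shows that the other hypotheses cannot be dropped, and that $\cP_c$ cannot be replaced by $\cP_2(\R^d)$ in Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega=(0,1)^d$ carry Lebesgue measure. We write $\E$ for the integral over $\Omega$, $\|\cdot\|_\alpha$ for the norm of $L^\alpha=L^\alpha(\Omega;\R^d)$, and $\sharp X$ for the law of $X$. The closed ball of radius $R$ about the origin is $B_R$. The set $\cP(B_R)$ is compact for the distance $W_2$, and $\cP_c=\bigcup_R\cP(B_R)$. We put $\cP_2=\cP_2(\R^d)$, $\cB_r=\{\mu\in\cP_2:W_2(\mu,\delta_0)\le r\}$ and $\mathrm M_1(\mu)=\int|y|\,\mu(dy)$. A function on $\R^n\times\cP_c$ is called continuous if it is continuous on each $\R^n\times\cP(B_R)$.

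\begin{definition}\label{def:C1}
Let $(\cP,\mathbb X)$ be $(\cP_c,L^\infty)$ or $(\cP_2,L^2)$. A function $\Phi(z,\mu)$ on $\R^n\times\cP$ is of class $C^1$ if $\Phi$ and $D_z\Phi$ are continuous and there is a continuous function $\nabla_w\Phi(z,\mu)(y)$ on $\R^n\times\cP\times\R^d$ such that
\[
\frac d{d\e}\Big|_{\e=0}\Phi\big(z,\sharp(X+\e\zeta)\big)=\E\big[\nabla_w\Phi(z,\sharp X)(X)\,\zeta\big]\qquad\forall X,\zeta\in\mathbb X .
\]
If $\cP=\cP_2$, we also require $(z,X)\mapsto\nabla_w\Phi(z,\sharp X)(X)$ to be continuous from $\R^n\times L^2$ to $L^2$.
\end{definition}

The \emph{lift} $(z,X)\mapsto\Phi(z,\sharp X)$ is then continuously Fr\'echet differentiable on $\R^n\times\mathbb X$. Measures with an atom at $y$ are dense, so $\nabla_w\Phi$ is unique. By the derivatives of $\Phi$ we mean $D_z\Phi$ and $\nabla_w\Phi$.

\subsection{Assumptions}
Write $DH=(D_qH,D_pH)$ and $H_0(p)=H(0,p,\delta_0)$. We assume that
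\begin{equation}\label{H1}\tag{H1}
H,\ DH,\ u_0,\ D_qu_0\ \text{ are of class $C^1$, the measure ranging over $\cP_c$.}
\end{equation}
We assume displacement monotonicity in the sense of \cite{MM,BMM}. That is, for all $X,X',P,P'\in L^\infty$, with $\mu=\sharp X$ and $\mu'=\sharp X'$,
\begin{equation}\label{H2}\tag{H2}
\begin{aligned}
&\E\big[(D_qu_0(X,\mu)-D_qu_0(X',\mu'))\cdot(X-X')\big]\ge0,\\
&\E\big[(D_pH(X,P,\mu)-D_pH(X',P',\mu'))\cdot(P-P')\big]\\
&\qquad\qquad\ge\E\big[(D_qH(X,P,\mu)-D_qH(X',P',\mu'))\cdot(X-X')\big].
\end{aligned}
\end{equation}
We also assume that for some constant $\kappa$,
\begin{equation}\label{H3}\tag{H3}
|D_qD_pH|\le\kappa,\qquad|\nabla_wD_pH|\le\kappa .
\end{equation}
This implies
\begin{equation}\label{eq:H3}
|D_pH(q,p,\mu)-DH_0(p)|\le\kappa\big(|q|+\mathrm M_1(\mu)\big),\qquad|D_qH(q,p,\mu)-D_qH(q,0,\mu)|\le\kappa|p| .
\end{equation}

To these we add just \emph{one} of the next three conditions. The first involves only the kinetic part:
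\begin{equation}\label{H4}\tag{H4}
\begin{gathered}
\text{either $DH_0$ is bounded, or $|DH_0(p)|\to\infty$ as $|p|\to\infty$ and, for some $\Lambda\ge1$,}\\
|p|\,|DH_0(p)|\le\Lambda\,p\cdot DH_0(p)\qquad\text{whenever }|p|\ge\Lambda .
\end{gathered}
\end{equation}
The second leaves the kinetic part free:
\begin{equation}\label{H5}\tag{H5}
\begin{gathered}
\text{$D_pH$ does not depend on $\mu$, and $D_qH(q,0,\mu)$, $D_qu_0(q,\mu)$}\\
\text{are bounded on every set where $|q|+\mathrm M_1(\mu)$ is bounded.}
\end{gathered}
\end{equation}
The third is used on $\cP_2$:
\begin{equation}\label{H6}\tag{H6}
\begin{gathered}
\text{\eqref{H1} holds on $\cP_2$, $D^2_{pp}H$ is bounded, and for each $r$}\\
\text{the derivatives of $DH$ and $D_qu_0$ are bounded on $\{\mu\in\cB_r\}$.}
\end{gathered}
\end{equation}

\subsection{Consequences of monotonicity}
Fix $X,P\in L^\infty$ and put $\sH=D^2_{pp}H(X,P,\sharp X)$. For $\xi,\eta\in L^2$ let
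\[
K\xi(\omega)=\int_\Omega\nabla_wD_pH\big(X(\omega),P(\omega),\sharp X\big)(X(\omega'))\,\xi(\omega')\,d\omega' ,
\]
define $K'$ in the same way from $D_qH$, and set
\[
Q(\xi,\eta)=\E\big[\sH\eta\cdot\eta+K\xi\cdot\eta-D^2_{qq}H(X,P,\sharp X)\xi\cdot\xi-K'\xi\cdot\xi\big].
\]
This is the derivative of $\E[D_pH\cdot\eta-D_qH\cdot\xi]$ as $(X,P)$ moves in the direction $(\xi,\eta)$, because the two terms containing $D_qD_pH$ cancel. Part (ii) of the next lemma is known; see \cite{GM,GMMZ,MM}.

\begin{lemma}\label{lem:mono}
Assume \eqref{H1} and \eqref{H2}.
\begin{enumerate}
\item[(i)] We have $Q\ge0$ and
\begin{equation}\label{eq:theta}
\E\big[(2\sH\eta+K\xi-\sH\theta)\cdot\theta\big]\le Q(\xi,\eta)\qquad\forall\theta\in L^2 .
\end{equation}
If $|\sH|\le N$, then
\begin{equation}\label{eq:coco}
\|2\sH\eta+K\xi\|_2^2\le4N\,Q(\xi,\eta).
\end{equation}
\item[(ii)] We have $D^2_{pp}H\ge0$, $D^2_{qq}H\le0$ and $D^2_{qq}u_0\ge0$ everywhere.
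\end{enumerate}
\end{lemma}

\begin{proof}
(i) Differentiating \eqref{H2} gives $Q\ge0$ in bounded directions, and so in all directions by density. Inequality \eqref{eq:theta} says that $Q(\xi,\eta-\theta)\ge0$. The choice $\theta=(2\sH\eta+K\xi)/(2N)$ gives \eqref{eq:coco}.

(ii) Let $(X,P)=(q,p)$ on a set of measure $\e$, with $\sharp X=(1-\e)\mu+\e\delta_q$. Let $(\xi,\eta)$ be constant on a subset $S$ of that set and zero elsewhere. The nonlocal terms of $Q$ are $O(|S|^2)$. Divide by $|S|$, let $|S|\to0$, and then let $\e\to0$. The argument for $u_0$ is the same.
\end{proof}

\subsection{Equilibria and trajectories}
An \emph{equilibrium} with horizon $t\ge0$ is a bounded measurable map $Z=(X,P):\Omega\to C^1([0,t];\R^{2d})$ such that, with $\sigma_s=\sharp X_s$, almost every path $Z(\omega)$ solves
\begin{equation}\label{eq:Ham}
\dot x=D_pH(x,p,\sigma_s),\qquad\dot p=-D_qH(x,p,\sigma_s),\qquad p_0=D_qu_0(x_0,\sigma_0).
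\end{equation}
Any solution $z=(x,p)$ of \eqref{eq:Ham} on $[0,t]$ is a \emph{trajectory} of $Z$, whether or not it is one of the paths $Z(\omega)$. We say that $Z$ ends at $X_t$ and that $z$ ends at $x_t$. We shall reduce well-posedness to the following a priori bound.
\begin{equation}\label{B}\tag{B}
\begin{gathered}
\text{For all $T,R$ there is $R'$ such that, if $Z$ is an equilibrium with horizon $t\le T$}\\
\text{and $\|X_t\|_\infty\le R$, every trajectory of $Z$ ending in $B_R$ satisfies $\max_s|z_s|\le R'$.}
\end{gathered}
\end{equation}

\section{A priori estimates for the Hamiltonian system}\label{sec:apriori}

In this section \eqref{H1}--\eqref{H3} hold, together with one of \eqref{H4}, \eqref{H5}, \eqref{H6}. We put $(\alpha,\alpha')=(1,\infty)$ in the first two cases and $(\alpha,\alpha')=(2,2)$ in the third. Let $Z$ be an equilibrium with horizon $t\le T$ and $\|X_t\|_{\alpha'}\le R$. Constants $C$ depend only on the data, $T$ and $R$. Constants $C_k$ may also depend on a parameter $k$.

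\subsection{Estimates in the mean}
Let $(a_*,b_*)=DH(0,0,\delta_0)$ and $g_*=D_qu_0(0,\delta_0)$. By \eqref{H2}, the quantities
\[
\cQ_s=\E\big[(\dot X_s-b_*)\cdot P_s+(\dot P_s+a_*)\cdot X_s\big],\qquad\cQ^0=\E\big[(P_0-g_*)\cdot X_0\big]
\]
are nonnegative.

\begin{lemma}\label{lem:velocity}
For every $k$ larger than a constant depending only on the data,
\[
\|\dot X_s\|_\alpha\le\frac Ck\,\cQ_s+C\|X_s\|_\alpha+C_k .
\]
\end{lemma}

\begin{proof}
We omit $s$. Let $\sH_\lambda,K_\lambda,Q_\lambda$ be the objects of Lemma \ref{lem:mono} at $(\lambda X,\lambda P)$. Then $|K_\lambda X|\le\kappa\|X\|_1$ and
\begin{equation}\label{eq:ray}
\cQ=\int_0^1Q_\lambda(X,P)\,d\lambda,\qquad\Big|\dot X-b_*-\int_0^1\sH_\lambda P\,d\lambda\Big|\le\kappa\big(|X|+\|X\|_1\big).
\end{equation}

\emph{Case \eqref{H4}.} If $DH_0$ is bounded, use \eqref{eq:H3}. Otherwise let $k\ge\Lambda$, and let $\theta=kP/|P|$ where $|P|\ge k$ and $\theta=0$ elsewhere. Then $\theta$ is a multiple of $P$ with a factor in $[0,1]$. As $\sH_\lambda\ge0$, we have $\sH_\lambda\theta\cdot\theta\le\sH_\lambda P\cdot\theta$, and \eqref{eq:theta} gives
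\[
\E[\sH_\lambda P\cdot\theta]\le Q_\lambda(X,P)+\kappa k\|X\|_1 .
\]
Integrate in $\lambda$ and use \eqref{eq:ray}, \eqref{eq:H3} and \eqref{H4}. We get
\[
\frac k\Lambda\,\E\big[|DH_0(P)|\,1_{\{|P|\ge k\}}\big]\le\E[DH_0(P)\cdot\theta]\le\cQ+5\kappa k\|X\|_1+k|b_*| .
\]
On $\{|P|<k\}$ we have $|DH_0(P)|\le C_k$. The claim follows from \eqref{eq:H3}.

\emph{Case \eqref{H5}.} The function $H^1(q,p)=H(q,p,\mu)-H(q,0,\mu)$ is independent of $\mu$ and convex in $p$. By \eqref{H2}, for each $E\in L^\infty$ the function
\[
\beta(\lambda,E)=-\E\big[D_qH(\lambda X,E,\sharp(\lambda X))\cdot X\big]
\]
is nondecreasing in $\lambda$. Hence, if $\|E\|_\infty\le k$,
\begin{align*}
\E[\dot P\cdot X]-\beta(0,E)&\ge\int_0^1\big(\beta(\lambda,P)-\beta(\lambda,E)\big)\,d\lambda\\
&=\E\big[H^1(X,E)-H^1(X,P)+H^1(0,P)-H^1(0,E)\big]\\
&\ge\E\big[\dot X\cdot(E-P)+b_*\cdot P\big]-C_k .
\end{align*}
By \eqref{eq:H3}, $\beta(0,E)\ge-\E[a_*\cdot X]-\kappa k\|X\|_1$. Thus $\E[\dot X\cdot E]\le\cQ+\kappa k\|X\|_1+C_k$, and we maximize over $E$.

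\emph{Case \eqref{H6}.} By \eqref{eq:coco}, \eqref{eq:ray} and Jensen's inequality, $\|\dot X\|_2\le C(1+\|X\|_2+\sqrt\cQ)$. Finally, $\sqrt\cQ\le\cQ/k+k$.
\end{proof}

\begin{lemma}\label{lem:mean}
There is a constant $C_*$, depending only on the data, $T$ and $R$, such that
\[
\big\|\max_s(|X_s|+|P_s|)\big\|_\alpha\le C_* .
\]
\end{lemma}

\begin{proof}
We control the force by the usual device of testing a monotone map against a ball. Let $X'\in L^\infty$ with $\|X'\|_{\alpha'}\le k$, and put $(a',b')=DH(X',0,\sharp X')$. Then $\|b'-b_*\|_{\alpha'}\le2\kappa k$. Also $\|a'\|_{\alpha'}\le C_k$, by compactness if $\alpha'=\infty$ and by \eqref{H6} if $\alpha'=2$. Applied to $(X_s,P_s)$ and $(X',0)$, condition \eqref{H2} reads
\[
\E[\dot P_s\cdot X']\le\cQ_s+\E\big[(b_*-b')\cdot P_s+(a'-a_*)\cdot X_s-a'\cdot X'\big].
\]
Maximize over $X'$, and argue in the same way with $u_0$. This gives
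\[
\|\dot P_s\|_\alpha\le\frac{\cQ_s}k+2\kappa\|P_s\|_\alpha+C_k(1+\|X_s\|_\alpha),\qquad\|P_0\|_\alpha\le\frac{\cQ^0}k+C_k(1+\|X_0\|_\alpha).
\]
Set
\[
\cD=\cQ^0+\int_0^t\cQ_s\,ds,\qquad I_X=R+\int_0^t\|\dot X_s\|_\alpha\,ds,\qquad I_P=\|P_0\|_\alpha+\int_0^t\|\dot P_s\|_\alpha\,ds .
\]
These numbers are finite. By Gr\"onwall's inequality and Lemma \ref{lem:velocity}, for all large $k$ and $l$,
\[
I_P\le\frac Ck\cD+C_k(1+I_X),\qquad I_X\le\frac Cl\cD+C_l .
\]
On the other hand,
\[
\cD=\E[X_t\cdot P_t-g_*\cdot X_0]+\int_0^t\E[a_*\cdot X_s-b_*\cdot P_s]\,ds\le C(I_X+I_P).
\]
Fixing $k$ large gives $\cD\le C(1+I_X)$. Then fixing $l$ large gives $\cD\le C$. Hence $I_X+I_P\le C$, and this sum dominates the norm in the statement.
\end{proof}

\subsection{Estimates on every trajectory}

\begin{proposition}\label{prop:B}
Assume \eqref{H1}--\eqref{H3} and one of \eqref{H4}, \eqref{H5}, \eqref{H6}. Then \eqref{B} holds.
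\end{proposition}

\begin{proof}
Let $\|X_t\|_\infty\le R$, and fix a trajectory of $Z$ which ends in $B_R$. By a \emph{particle} we mean this trajectory or one of the paths $Z(\omega)$, after a null set has been discarded. By Lemma \ref{lem:mean}, $\mathrm M_1(\sigma_s)\le C_*$ for all $s$.

We first assume \eqref{H4}. It suffices to bound the positions of all particles. Indeed, we then have $|p_0|\le C$ and $|\dot p|\le C(1+|p|)$, by compactness and \eqref{eq:H3}. If $DH_0$ is bounded, then $|\dot x|\le C(1+|x|)$ and we are done. So we assume the second alternative in \eqref{H4}.

\smallskip
{\bf Step 1.} \emph{Comparison with a typical particle.} By Lemma \ref{lem:mean} there is a particle $\bar z=(\bar x,\bar p)$ with $|\bar x_s|+|\bar p_s|\le C_*$ for all $s$. Let $z=(x,p)$ be any particle, and put
\[
\psi=(x-\bar x)\cdot(p-\bar p),\qquad\overline\sH=\int_0^1D^2_{pp}H\big(\bar z+\lambda(z-\bar z),\sigma_s\big)\,d\lambda .
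\]
Both particles solve \eqref{eq:Ham} with the same $\sigma$. Hence Lemma \ref{lem:mono}(ii), \eqref{H3} and \eqref{eq:H3} give
\[
\psi_0\ge0,\qquad\dot\psi\ge\overline\sH(p-\bar p)\cdot(p-\bar p)\ge0,\qquad\big|\overline\sH(p-\bar p)-DH_0(p)\big|\le C(1+|x|).
\]
If $|p|\ge\Lambda(1+2C_*)$, then $|p-\bar p|\le2|p|$, and \eqref{H4} gives
\[
DH_0(p)\cdot(p-\bar p)\ge|DH_0(p)|\Big(\frac{|p|}\Lambda-C_*\Big)\ge\frac{|p|\,|DH_0(p)|}{2\Lambda}.
\]
For the remaining values of $p$ we have $|DH_0(p)|\le C$. In both cases,
\[
|\dot x|+|DH_0(p)|\le C\Big(\frac{\dot\psi}{1+|p|}+1+|x|\Big).
\]
For $\tau\in[0,t]$ we have $\int_\tau^t\dot\psi\,ds\le\psi_t\le C(1+|p_t|)$. Gr\"onwall's inequality, applied backward from $t$, now yields a constant $C^*$ such that
\begin{equation}\label{eq:key}
\max_{[\tau,t]}|x|+\int_\tau^t|DH_0(p_s)|\,ds\le C^*\,\frac{1+|p_t|}{\min_{[\tau,t]}(1+|p|)}
\end{equation}
for every particle and every $\tau$. We have used that the last fraction is at least $1$.

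\smallskip
{\bf Step 2.} \emph{The support is bounded for a definite time.} Let $R_1=2C^*+1$. By compactness and \eqref{eq:H3} there is $F>0$ such that
\[
|D_qH(q,p,\mu)|\le F(1+|p|)\qquad\text{for }q\in B_{R_1},\ p\in\R^d,\ \mu\in\cP(B_{R_1}).
\]
Put $\delta=F^{-1}\log2$. Let $\tau$ be the least number in $[(t-\delta)_+,t]$ such that all particles stay in $B_{R_1}$ during $[\tau,t]$. On this interval $|\dot p|\le F(1+|p|)$, so every particle satisfies
\begin{equation}\label{eq:half}
1+|p_s|\ge\tfrac12(1+|p_t|),\qquad s\in[\tau,t].
\end{equation}
By \eqref{eq:key}, all particles in fact stay in $B_{R_1-1}$ during $[\tau,t]$. The particles have a common Lipschitz constant, since $Z$ is bounded. The minimality of $\tau$ therefore forces $\tau=(t-\delta)_+$.

\smallskip
{\bf Step 3.} \emph{Conclusion under \eqref{H4}.} If $t\le\delta$, Step 2 bounds all positions. If $t>\delta$, then \eqref{eq:key} and \eqref{eq:half} give
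\[
\delta\,\inf\big\{|DH_0(p')|:1+|p'|\ge\tfrac12(1+|p_t|)\big\}\le2C^* .
\]
Since $|DH_0|$ tends to infinity, $|p_t|\le C$ for every particle. Now \eqref{eq:key} with $\tau=0$ bounds all positions.

\smallskip
{\bf Step 4.} \emph{The cases \eqref{H5} and \eqref{H6}.} By Lemma \ref{lem:mean} and \eqref{eq:H3}, in either case $|DH(q,p,\sigma_s)|+|D_qu_0(q,\sigma_0)|\le C_k$ for $q,p\in B_k$. Regard $H(\cdot,\cdot,\sigma_s)$ and $u_0(\cdot,\sigma_0)$ as data which depend on time but not on the measure. They satisfy \eqref{H2} by Lemma \ref{lem:mono}(ii), as well as \eqref{H3} and \eqref{H5}. A trajectory of $Z$ is an equilibrium for these data which is constant on $\Omega$. The proofs of Lemmas \ref{lem:velocity} and \ref{lem:mean} in case \eqref{H5} remain valid when $H$, and so $a_*$ and $b_*$, depend on $s$. Their constants involve only $\kappa$, $T$, $R$ and the bounds $C_k$ above. Hence $\max_s|z_s|\le C$.
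\end{proof}

\section{Existence and regularity of the Hamiltonian flow}\label{sec:flow}

Here we assume \eqref{H1} and \eqref{H2}. We follow the continuation method for monotone forward--backward systems \cite{PW,CD}, and we obtain derivatives from linearized systems as in \cite{CCD,BMM}. Inequality \eqref{eq:coco} takes the place of uniform convexity.

\subsection{The linearized system}
We rescale $[0,t]$ to $[0,1]$. Put $V=(D_pH,-D_qH)$ and
\[
\sE=C^1([0,1];\R^{2d}),\qquad\sF=C([0,1];\R^{2d})\times\R^d\times\R^d .
\]
For $z=(x,p)\in\sE$ and $Z=(X,P)\in L^\infty(\Omega;\sE)$, with $\sigma_s=\sharp X_s$, define
\[
\cR(t,z,Z)=\big(\dot z-tV(z,\sigma),\ p_0-D_qu_0(x_0,\sigma_0),\ x_1\big)\in\sF .
\]
Write $\cR(t,Z)$ for the map $\omega\mapsto\cR(t,Z(\omega),Z)$. An equilibrium ending at $Y$, and a trajectory of it ending at $q$, are characterized by
\begin{equation}\label{eq:R}
\cR(t,Z)=(0,0,Y),\qquad\cR(t,z,Z)=(0,0,q).
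\end{equation}
The derivatives of $V$ and $D_qu_0$ are uniformly continuous on compact sets. So the left sides of \eqref{eq:R} are continuously Fr\'echet differentiable in $(t,z,Z)$.

Let $\sA(z)=D_z\cR(t,z,Z)$. The derivative of $\cR(t,z,\cdot)$ in the direction $W$ is $\E[\sM(z,Z)W]$, where for $z'=(x',p')\in\sE$ and $(\xi,\eta)\in\sE$,
\[
\sM(z,z')(\xi,\eta)=-\big(t\nabla_wV(z,\sigma)(x')\xi,\ \nabla_wD_qu_0(x_0,\sigma_0)(x'_0)\xi_0,\ 0\big).
\]
The operators $\sA$ and $\sM$ also depend on $t$ and $\sigma$. The derivative of $Z\mapsto\cR(t,Z)$ is
\[
\bA W(\omega)=\sA(Z(\omega))W(\omega)+\int_\Omega\sM(Z(\omega),Z(\omega'))W(\omega')\,d\omega' .
\]

\begin{lemma}\label{lem:linear}
Let $0\le t\le T$, and let $N$ bound the derivatives of $V$ and $D_qu_0$ which occur in $\sA$ and $\bA$. Then $\sA:\sE\to\sF$ and $\bA:L^\alpha(\Omega;\sE)\to L^\alpha(\Omega;\sF)$, $\alpha\in\{2,\infty\}$, are invertible. The norms of the inverses are bounded in terms of $N$ and $T$. The same holds for the averages of these operators over a segment of points $(z,Z)$.
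\end{lemma}

\begin{proof}
Let $W=(\xi,\eta)\in L^2(\Omega;\sE)$. Put $\delta=\|\bA W\|_2$ and $I=\max_s\|\xi_s\|_2$. The equation and the initial condition for $\eta$ give $\|\eta_s\|_2\le C(I+\delta)$ by Gr\"onwall's inequality. Let $Q_s$ be the form $Q$ at $Z_s$, evaluated at $W_s$. Then
\[
\frac d{ds}\E[\xi_s\cdot\eta_s]\ge tQ_s-C\delta(I+\delta).
\]
Moreover $\|\xi_1\|_2\le\delta$, and the monotonicity of $u_0$ gives $\E[\xi_0\cdot\eta_0]\ge-\delta I$. Hence $\int_0^1tQ_s\,ds\le C\delta(I+\delta)$. By \eqref{eq:coco}, the equation for $\xi$ implies
\[
\|\dot\xi_s\|_2\le C\big(\|\xi_s\|_2+\sqrt{tQ_s}+\delta\big).
\]
Integrating backward from $s=1$, we get $I\le C\delta+C\sqrt{\delta(I+\delta)}$. Thus $I\le C\delta$.

The same computation applies to $\sA$, with no nonlocal terms and with the signs given by Lemma \ref{lem:mono}(ii). It yields $|w|_\sE\le C|\sA w|_\sF$. The integral term in $\bA W(\omega)$ has norm at most $CI$. Therefore
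\[
|W(\omega)|_\sE\le C\big(|\bA W(\omega)|_\sF+\|\bA W\|_2\big),
\]
and $\|W\|_\alpha\le C\|\bA W\|_\alpha$ for $\alpha=2,\infty$.

We have used only bounds, the symmetry of $\sH$ and the nonnegativity of quadratic forms. All of these survive averaging, and also multiplication of $H$ and $u_0$ by $\lambda\in[0,1]$. For $\lambda=0$ the operators reduce to $w\mapsto(\dot w,\eta_0,\xi_1)$, which is invertible. The method of continuity gives invertibility for $\lambda=1$.
\end{proof}

Applying the lemma to averaged operators, we obtain the stability estimates
\begin{equation}\label{eq:stab}
\begin{aligned}
\|Z-Z'\|_\alpha&\le C\|\cR(t,Z)-\cR(t,Z')\|_\alpha,\qquad\alpha=2,\infty,\\
|z-z'|_\sE&\le C\big(|\cR(t,z,Z)-\cR(t,z',Z')|_\sF+\|Z-Z'\|_2\big).
\end{aligned}
\end{equation}
Here $C$ depends only on the data, $T$ and a bound for $z,z',Z,Z'$.

\subsection{The flow on $\cP_c$}

\begin{proposition}\label{prop:flow}
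Assume \eqref{H1}, \eqref{H2} and \eqref{B}. For all $t\ge0$, $q\in\R^d$ and $Y\in L^\infty$, system \eqref{eq:R} has a unique solution $(Z,z)$. There is a $C^1$ map $\bz=(\bx,\bp):[0,\infty)\times\R^d\times\cP_c\to\sE$ such that
\[
z=\bz(t,q,\mu),\qquad Z=\bz(t,Y,\mu),\qquad\text{where }\mu=\sharp Y .
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Existence and uniqueness.} Uniqueness follows from \eqref{eq:stab}. The set of $t\in[0,T]$ for which a solution exists contains $0$. It is relatively open by Lemma \ref{lem:linear} and the implicit function theorem in $L^\infty(\Omega;\sE)\times\sE$. It is closed because, by \eqref{B} and \eqref{eq:stab}, the solution is a Lipschitz function of $t$ on this set.

For fixed $t$ and $Y$, the trajectory $z(q)$ is continuous in $q$, and $Z=z(Y)$ by uniqueness. If $\sharp Y'=\sharp Y$, then $z(Y')$ has the same law as $Z$. It is therefore the equilibrium ending at $Y'$, and it has the same trajectories. So $\bz$ is well defined. By \eqref{B} and \eqref{eq:stab} it is Lipschitz on each $[0,T]\times B_R\times\cP(B_R)$.

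\smallskip
{\bf Step 2.} \emph{Directional derivatives.} We shall use the following fact twice. Let $\bA_n$ be operators as in Lemma \ref{lem:linear} whose coefficients are uniformly bounded and converge in measure to those of $\bA$. Then $\bA_nW\to\bA W$ in $L^2$ for each $W$. The identity $\bA_n^{-1}h_n-W=\bA_n^{-1}(h_n-\bA_nW)$ now shows that
\begin{equation}\label{eq:strong}
h_n\to h\ \text{ in }L^2\quad\Longrightarrow\quad\bA_n^{-1}h_n\to\bA^{-1}h\ \text{ in }L^2 .
\end{equation}

Fix $t$ and $Y$. Write $\sA(q)$ and $\sM(q,y)$ for the operators evaluated at $\bz(t,q,\mu)$ and $\bz(t,y,\mu)$, and put $v(q)=(V(\bz(t,q,\mu),\sigma),0,0)$. Perturb $(t,q,Y)$ in a direction $(\theta,e,\zeta)$. The difference quotients of $Z$ and $z$ solve linear equations with averaged operators. By \eqref{eq:strong} they converge, in $L^2(\Omega;\sE)$ and in $\sE$, to the solution $(W,w)$ of
\begin{equation}\label{eq:lin}
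\bA W=\theta v(Y)+(0,0,\zeta),\qquad\sA(q)w=\theta v(q)+(0,0,e)-\E[\sM(q,Y)W].
\end{equation}
In particular $\partial_t\bz$ exists, and $D_q\bz=J(q)$, where $J(q)e=\sA(q)^{-1}(0,0,e)$.

\smallskip
{\bf Step 3.} \emph{The Wasserstein gradient.} For $y\in\R^d$ consider the equation
\begin{equation}\label{eq:kernel}
\sA(q)\Gamma(q,y)+\E[\sM(q,Y)\Gamma(Y,y)]=-\sM(q,y)J(y)\qquad\forall q\in\R^d .
\end{equation}
It has exactly one solution with $\Gamma(Y,y)\in L^2$. Indeed, taking $q=Y$ forces $\Gamma(Y,y)=-\bA^{-1}[\sM(Y,y)J(y)]$. With this value in the expectation, \eqref{eq:kernel} defines $\Gamma(q,y)$ consistently for every $q$. The equation involves $Y$ only through $\mu$, so the same is true of $\Gamma$. Substitution shows that, for $\theta=0$ and $e=0$, system \eqref{eq:lin} is solved by
\[
W(\omega)=J(Y(\omega))\zeta(\omega)+\int_\Omega\Gamma(Y(\omega),Y(\omega'))\zeta(\omega')\,d\omega',\qquad w=\E[\Gamma(q,Y)\zeta].
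\]

It remains to prove continuity. Let $(t_n,q_n,y_n)\to(t,q,y)$ and let $\mu_n\to\mu$ in some $\cP(B_R)$. Choose $Y_n\to Y$ in $L^2$ with laws $\mu_n$ and $\mu$. The maps $\sA,\sM,J,v$ are continuous in all their variables, because $\bz$ is. By \eqref{eq:strong}, $\Gamma_n(Y_n,y_n)\to\Gamma(Y,y)$ in $L^2$. Then \eqref{eq:kernel} gives $\Gamma_n(q_n,y_n)\to\Gamma(q,y)$. The same argument applied to \eqref{eq:lin} gives the continuity of $\partial_t\bz$. Hence $\bz$ is $C^1$, with $\nabla_w\bz=\Gamma$.
\end{proof}

\subsection{The flow on $\cP_2$}

\begin{proposition}\label{prop:flow2}
Assume \eqref{H2}, \eqref{H3} and \eqref{H6}. Then Proposition \ref{prop:flow} holds with $L^2$ and $\cP_2$ in place of $L^\infty$ and $\cP_c$. For $t\le T$ and $\mu\in\cB_r$,
\begin{equation}\label{eq:bounds}
|D_q\bz|+|\nabla_w\bz|\le C(T,r),\qquad|\bz|+|\partial_t\bz|\le C(T,r)(1+|q|).
\end{equation}
\end{proposition}

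\begin{proof}
By \eqref{H6} and density, \eqref{H2} and Lemma \ref{lem:mono} extend to $L^2$. So Lemma \ref{lem:linear} and \eqref{eq:stab} hold for $Z,Z'\in L^2(\Omega;\sE)$. Their constants now depend only on the data, $T$ and a bound for $\|X_s\|_2$ and $\|X'_s\|_2$.

Let $\|Y\|_2\le r$ and $Y_n=Y1_{\{|Y|\le n\}}$. Propositions \ref{prop:B} and \ref{prop:flow} give solutions $(Z_n,z_n)$ ending at $(Y_n,q)$. By Lemma \ref{lem:mean}, the second moments of their positions are bounded in terms of $T$ and $r$. By \eqref{eq:stab} they form a Cauchy sequence, whose limit is the unique solution of \eqref{eq:R}.

The rest of the proof of Proposition \ref{prop:flow} uses only bounded coefficients and convergence in $L^2$, so it applies unchanged. The bounds on $J$ and $\Gamma$ follow from Lemma \ref{lem:linear}. The bound on $\bz$ is \eqref{eq:stab} with $z'=0$ and $Z'=Z$. The bound on $\partial_t\bz$ then follows from \eqref{eq:lin}.
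\end{proof}

\section{Global well-posedness of master equations}\label{sec:ME}

\subsection{The scalar master equation}

\begin{definition}
Let $\cP$ be $\cP_c$ or $\cP_2$. A \emph{classical solution} on $[0,T]\times\R^d\times\cP$ is a function of class $C^1$ on this set which satisfies \eqref{ME} at every point. It is \emph{global} if this holds for all $T$.
\end{definition}

Put $\mathscr L(q,p,\mu)=p\cdot D_pH(q,p,\mu)-H(q,p,\mu)$. The next lemma gives uniqueness, and it is also the tool behind all our counterexamples. It combines the reduction to finitely many particles used in \cite{GM} with a classical fact: the gradient of a $C^1$ solution of a Hamilton--Jacobi equation is transported by the Hamiltonian flow.

\begin{lemma}\label{lem:unique}
Assume only that $H$ and $DH$ are $C^1$ and that $H$ is convex in $p$. Let $u$ be a classical solution on $[0,T]\times\R^d\times\cP_c$. Let $Z$ be an equilibrium with horizon $t\le T$ which takes finitely many values, and let $z$ be a trajectory of $Z$. Then
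\[
D_qu(t,x_t,\sigma_t)=p_t,\qquad u(t,x_t,\sigma_t)=u_0(x_0,\sigma_0)+\int_0^t\mathscr L(z_s,\sigma_s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $z^1,\dots,z^m$ be the values of $Z$, let $c_1,\dots,c_m$ be their weights, and put $z^0=z$. By Peano's theorem the system
\[
\dot y^i=D_pH\big(y^i,D_qu(s,y^i,\nu_s),\nu_s\big),\qquad y^i_0=x^i_0\quad(0\le i\le m),\qquad\nu_s=\sum_{j=1}^mc_j\delta_{y^j_s},
\]
has a solution on a maximal subinterval of $[0,t]$. By \eqref{ME}, the $C^1$ function $v(s,q)=u(s,q,\nu_s)$ solves $\partial_sv+H(q,D_qv,\nu_s)=0$.

Fix $i$ and write $y=y^i$, $\pi_s=D_qv(s,y_s)$ and $\pi^e_s=D_qv(s,y_s+e)$. We omit $\nu_s$ from the notation. By convexity in $p$,
\begin{align*}
\frac d{ds}\big(v(s,y_s+e)-v(s,y_s)\big)&=-H(y+e,\pi^e)+H(y,\pi)+D_pH(y,\pi)\cdot(\pi^e-\pi)\\
&\le H(y,\pi^e)-H(y+e,\pi^e)=-D_qH(y,\pi)\cdot e+o(|e|),
\end{align*}
locally uniformly in $s$. Integrating, we find
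\[
\Big(\pi_s-\pi_0+\int_0^sD_qH(y,\pi)\,d\tau\Big)\cdot e\le o(|e|)\qquad\text{as }e\to0 .
\]
So the vector in parentheses vanishes. The families $(y^i,\pi^i)_i$ and $(z^i)_i$ thus solve the same finite system of ordinary differential equations with the same initial values. Its vector field is $C^1$, so they coincide. In particular the $y^i$ stay bounded and exist on all of $[0,t]$. This proves the first identity. The second follows from $\frac d{ds}v(s,x_s)=\mathscr L(z_s,\sigma_s)$.
\end{proof}

Our candidate solution is
\begin{equation}\label{eq:u}
u(t,q,\mu)=u_0\big(\bx_0(t,q,\mu),\sigma_0\big)+t\int_0^1\mathscr L\big(\bz_s(t,q,\mu),\sigma_s\big)\,ds,\qquad\sigma_s=\bx_s(t,\cdot,\mu)_\sharp\mu .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{H1}--\eqref{H3} and either \eqref{H4} or \eqref{H5}. Then \eqref{ME} has a unique classical solution $u$ on $[0,\infty)\times\R^d\times\cP_c$. It is given by \eqref{eq:u}, and $D_qu$ is also of class $C^1$.
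\end{theorem}

\begin{proof}
By Propositions \ref{prop:B} and \ref{prop:flow}, $\bz$ exists and is $C^1$. Let $\Phi$ be one of the $C^1$ functions $u_0$ and $\mathscr L$. By the chain rule, $\Phi(\bz_s(t,q,\mu),\sharp\bx_s(t,Y,\mu))$ is $C^1$ in $(t,q,\mu)$, with derivatives which are jointly continuous in $s$ as well. Omitting $t$ and $\mu$, its Wasserstein gradient at $y$ is
\begin{equation}\label{eq:chain}
D_z\Phi\,\nabla_w\bz_s(q)(y)+\nabla_w\Phi(\bx_s(y))\,D_q\bx_s(y)+\E\big[\nabla_w\Phi(\bx_s(Y))\,\nabla_w\bx_s(Y)(y)\big],
\end{equation}
where the derivatives of $\Phi$ are taken at $(\bz_s(q),\sigma_s)$. Hence the function $u$ in \eqref{eq:u} is $C^1$, and clearly $u(0,\cdot,\cdot)=u_0$.

Let $(\xi,\eta)=D_q\bz\,e$. Since $\sigma$ does not depend on $q$, and $t\mathscr L=\bp\cdot\dot\bx-tH$,
\[
D_qu\cdot e=\bp_0\cdot\xi_0+\int_0^1\big(\bp\cdot\dot\xi+\dot\bp\cdot\xi\big)\,ds=\bp_1\cdot e .
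\]
So $D_qu=\bp_1$, which is $C^1$.

Return to the original time scale, and let $(Z,z)$ end at $(Y,q)$ at time $t>0$. Their restrictions to $[0,s]$ are the equilibrium and the trajectory ending at $(X_s,x_s)$. Therefore
\begin{equation}\label{eq:dpp}
u(s,x_s,\sigma_s)=u_0(x_0,\sigma_0)+\int_0^s\mathscr L(z_\tau,\sigma_\tau)\,d\tau,\qquad D_qu(s,x_s,\sigma_s)=p_s .
\end{equation}
Differentiating the first identity at $s=t$ gives
\[
\partial_tu+D_qu\cdot\dot x_t+\E\big[\nabla_wu(t,q,\mu)(Y)\cdot\dot X_t\big]=p_t\cdot\dot x_t-H(q,p_t,\mu).
\]
Since $p_t=D_qu(t,q,\mu)$ and $P_t=D_qu(t,Y,\mu)$, this is \eqref{ME}. It extends to $t=0$ by continuity.

If $\mu$ has finite support, then $Z=\bz(t,Y,\mu)$ takes finitely many values. By Lemma \ref{lem:unique}, every classical solution is given by \eqref{eq:u} at such measures. They are dense in each $\cP(B_R)$, which proves uniqueness.
\end{proof}

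\begin{theorem}\label{thm:P2}
Assume \eqref{H2}, \eqref{H3} and \eqref{H6}.
\begin{enumerate}
\item[(i)] Equation \eqref{ME} has a unique classical solution $u$ on $[0,\infty)\times\R^d\times\cP_2$. The map $D_qu$ is $C^1$, and $D^2_{qq}u$ and $\nabla_wD_qu$ are bounded for $t\le T$ and $\mu\in\cB_r$.
\item[(ii)] Suppose also that, for each $r$, the derivatives of $DH$ and $D_qu_0$ are Lipschitz on $\{\mu\in\cB_r\}$, and that $\nabla_wH$ and $\nabla_wu_0$ are bounded and Lipschitz on $\{q,p\in B_r,\ \mu\in\cB_r,\ y\in\R^d\}$. Then the lift of $u$ is $C^{1,1}$ on bounded subsets of $[0,\infty)\times\R^d\times L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Repeat the previous proof with Proposition \ref{prop:flow2}. By \eqref{eq:bounds} and dominated convergence, $\bx_s(t,Y,\sharp Y)$ has directional derivatives in $L^2$, so the chain rule applies. The continuity required by Definition \ref{def:C1} follows from \eqref{eq:chain}. Indeed, along convergent sequences $\nabla_w\Phi(\bx_s(Y))$ and $\partial_t\bx_s(Y)$ converge in $L^2$, while the other factors are bounded and converge in measure. Finitely supported measures are dense in $\cP_2$, which gives uniqueness. The bounds come from \eqref{eq:bounds}.

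(ii) Let $(t,q,Y)$ and $(t',q',Y')$ lie in a bounded set, at distance $\e$ from each other. We mark with a prime the objects attached to the second point. Put $\rho(y,y')=\e(1+|y|)+|y-y'|$, so that $\|\rho(Y,Y')\|_2\le C\e$.

By \eqref{eq:bounds}, $|\bz(y)-\bz'(y')|\le C\rho(y,y')$ and $W_2(\sigma_s,\sigma'_s)\le C\e$. So the differences of $\sA$ and of $J$ are at most $C\rho(y,y')$. The difference of $\sM$ is bounded by the sum of two such terms, one for each argument. Subtract the two versions of \eqref{eq:kernel} and recall that $J$ and $\Gamma$ are bounded. Lemma \ref{lem:linear} gives, in turn,
\[
\|\Gamma(Y,y)-\Gamma'(Y',y')\|_2\le C\rho(y,y'),\qquad|\Gamma(q,y)-\Gamma'(q',y')|\le C\rho(y,y').
\]
In \eqref{eq:chain} the derivatives of $\Phi$ are now bounded and Lipschitz. Hence
\[
|\nabla_wu(t,q,\mu)(y)-\nabla_wu(t',q',\mu')(y')|\le C\rho(y,y').
\]
Taking $(y,y')=(Y,Y')$ shows that the gradient of the lift with respect to $Y$ is Lipschitz. By \eqref{eq:bounds}, so are $D_qu(t,q,\mu)$ and the $L^2$-valued map $D_pH(Y,D_qu(t,Y,\mu),\mu)$. Equation \eqref{ME} then shows that $\partial_tu$ is Lipschitz.
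\end{proof}

\begin{remark}
In \cite{GM} the Hamiltonian is $H(q,p)-f(q,\mu)$, with $D^2H$ and $D^3H$ bounded. The lifted initial potential and the lifted Lagrangian are convex. So the lifted Hamiltonian is concave--convex, and \eqref{H2} holds. The regularity assumed there, read for the continuous extensions of the derivatives, falls under Theorem \ref{thm:P2}(ii). The notion of solution in \cite{GM} also asks that $D_q$ and $\nabla_w$ commute. Here this holds everywhere, as one sees by taking the Wasserstein gradient of
\[
u(t,q+e,\mu)-u(t,q,\mu)=\int_0^1D_qu(t,q+\lambda e,\mu)\cdot e\,d\lambda .
\]
\end{remark}

\subsection{The vectorial master equation}
Differentiating the second identity in \eqref{eq:dpp} at $s=t$ gives the following. Off the support of $\mu$, it is obtained in \cite{GM} for almost every $q$.

\begin{corollary}
In Theorems \ref{thm:main} and \ref{thm:P2}, the $C^1$ field $\mathcal V=D_qu$ satisfies, at every point,
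\[
\partial_t\mathcal V+D_qH(q,\mathcal V,\mu)+D_q\mathcal V\,D_pH(q,\mathcal V,\mu)+\int_{\R^d}\nabla_w\mathcal V(t,q,\mu)(y)\,D_pH\big(y,\mathcal V(t,y,\mu),\mu\big)\,\mu(dy)=0 .
\]
\end{corollary}

\subsection{Examples}\label{subsec:ex}
Let $H_0\in C^2(\R^d)$ be convex. If $H_0$ is radial, then \eqref{H4} holds with $\Lambda=1$. This covers $|p|^m$ for $m\ge2$, $\sqrt{1+|p|^2}$ and $e^{|p|^2}$. Condition \eqref{H4} also holds if $c|p|^m-C\le H_0\le C(1+|p|^m)$ with $c>0$ and $m>1$. Indeed, convexity then gives $p\cdot DH_0(p)\ge H_0(p)-H_0(0)$ and $|DH_0(p)|\le C(1+|p|^{m-1})$.

For any such $H_0$, Theorem \ref{thm:main} applies to $H=H_0(p)-f(q,\mu)$ when $f$ and $u_0$ have the form
\[
\phi(q)+\phi_1*\mu(q)+q\cdot S\Big(\int y\,\mu(dy)\Big).
\]
Here $\phi,\phi_1\in C^2(\R^d)$ are convex, $\phi_1$ is even, and $S\in C^1(\R^d;\R^d)$ is monotone, all of arbitrary growth. The game is not potential unless $S$ is a gradient. If $D^2H_0\ge I$, one may add the non-separable term $p\cdot\int y\,\mu(dy)-|q|^2/8$ to $H$, since then
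\[
Q(\xi,\eta)\ge\|\eta\|_2^2+\E\xi\cdot\E\eta+\tfrac14\|\xi\|_2^2\ge0 .
\]

\section{Failure of well-posedness for anisotropic kinetic energies}\label{sec:sharp}

Let $d\ge2$, $c_0\ge0$ and $m_1,\dots,m_d\ge2$. Writing $p=(p^1,\dots,p^d)$, we consider
\begin{equation}\label{eq:aniso}
H(q,p,\mu)=\sum_{i=1}^dh_i(p^i)-f(q,\mu),\qquad h_i(r)=\frac{c_0}2r^2+\frac{|r|^{m_i}}{m_i}.
\end{equation}
Anisotropic growth is known to produce unbounded minimizers of convex multiple integrals \cite{Giaquinta}. The mechanism below is different, and it works for any gap between the exponents.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] If $m_1=\dots=m_d$, then \eqref{ME} has a unique global classical solution on $\cP_c$ for all $f$ and $u_0$ for which \eqref{H1} and \eqref{H2} hold.
\item[(ii)] Otherwise there are smooth functions $f$ on $\R^d\times\cP_c$ and $\mathcal F$ on $\cP_c$ with the following properties. The lift of $\mathcal F$ is convex, $D_qf=\nabla_w\mathcal F$, and \eqref{ME} with $u_0=0$ has no classical solution on $[0,1]\times\R^d\times\cP_c$.
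\end{enumerate}
\end{theorem}

The data in (ii) satisfy \eqref{H1}--\eqref{H3}. The proof builds a cascade. A player at distance $n$ switches on a steep convex wall. To get behind the wall in a short time, a much lighter player uses the direction in which high speed is cheap, and so reaches distance $n+1$. This switches on the next wall.

\begin{proof}
Part (i) follows from Theorem \ref{thm:main} and Subsection \ref{subsec:ex}. For (ii) we may assume $m_1<m_2$. The coupling will involve only the first two coordinates, and the others then do not move. So we take $d=2$ and write $q=(a,b)$.

Let $\vartheta=(m_2-1)/(m_1-1)>1$. Comparing the behavior at $0$ and at $\infty$ gives $h_2'\ge c\,(h_1')^\vartheta$ on $[0,\infty)$ for some $c>0$. Hence
\begin{equation}\label{eq:gap}
h_2'(\gamma r)\ge c\,\gamma^{m_2-1}h_1'(r)^\vartheta\qquad\text{for }r\ge0,\ 0<\gamma\le1 .
\end{equation}
For $n\ge1$ put
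\[
a_n=1-\frac1n,\quad y_n=(a_n,0),\quad\Delta_n=a_{n+1}-a_n,\quad\gamma_n=\frac{\Delta_n}{16(n+1)},\quad\ell_n(q)=a-a_n+\gamma_nb .
\]
Let $\tau_n=2^{-n}\tau_0$. Since $\Delta_n$ and $\gamma_n$ decay polynomially, we can choose $\tau_0\in(0,1]$ so that
\begin{equation}\label{eq:tau}
c\,\gamma_n^{m_2-1}(\Delta_n/4)^\vartheta(2\tau_n)^{1-\vartheta}\ge4(n+1)\qquad\forall n\ge1 .
\end{equation}
Fix a convex $\chi\in C^\infty(\R)$ which vanishes exactly on $(-\infty,0]$ and satisfies $0\le\chi'\le1$.

\smallskip
{\bf Step 1.} \emph{The walls.} Fix $n$ and parameters $\theta,N,\e>0$. Define $M>0$ by $M\chi(\theta)=\max_{B_n}\ell_n$, and set
\begin{gather*}
w(r)=M\chi(\theta-r),\qquad\cT(\nu)=\int\chi(-b-n)\,\nu(dq),\qquad\Theta(\nu,\varrho)=\Big(\e^2+\int\chi(\ell_n+\varrho)^2\,d\nu\Big)^{1/2},\\
\Psi(\nu,r)=\Theta(\nu,-w(r))+w(r)+Mr,\qquad\mathcal G_n(\nu)=N\e\big(\Psi(\nu,\cT(\nu))-\e-w(0)\big).
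\end{gather*}

\emph{Claim 1.} The lift of $\mathcal G_n$ is convex.

\emph{Proof of Claim 1.} The number $\Theta(\sharp X,\varrho)$ is the norm in $\R\times L^2(\Omega)$ of the pair $(\e,\chi(\ell_n(X)+\varrho))$, whose entries are nonnegative and convex. So it is jointly convex in $(X,\varrho)$. By the Cauchy--Schwarz inequality, $0\le\partial_\varrho\Theta\le1$. Thus $\Theta-\varrho$ is jointly convex and nonincreasing in $\varrho$. Since $-w$ is concave, $\Psi(\sharp X,r)$ is jointly convex. Moreover
\[
\partial_r\Psi=M+(1-\partial_\varrho\Theta)\,w'\in[0,M].
\]
So we may substitute the convex function $r=\cT(\sharp X)$, and the claim follows.

We have $\nabla_w\mathcal G_n=D_qg_n$, where
\[
g_n(q,\nu)=N\e\Big(\frac{\chi(\ell_n(q)-w)^2}{2\Theta}+\partial_r\Psi\;\chi(-b-n)\Big)
\]
and $w,\Theta,\partial_r\Psi$ are evaluated at $r=\cT(\nu)$, $\varrho=-w(r)$. Both functions are smooth. By the choice of $M$, they vanish when $\nu\in\cP(B_n)$ and $q\in B_n$. Furthermore,
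\begin{equation}\label{eq:force}
\begin{gathered}
D_qg_n=\lambda_n\,(1,\gamma_n)-\lambda_n'\,(0,1),\\
\lambda_n=\frac{N\e}\Theta(\chi\chi')(\ell_n(q)-w)\in[0,N\ell_n(q)_+],\qquad0\le\lambda_n'\le N\e M .
\end{gathered}
\end{equation}
The parameters of $g_n$ will be chosen in Step 3, always with $N\e M\le2^{-n}$.

\smallskip
{\bf Step 2.} \emph{Games with finitely many walls.} Let $A\ge1$ and $f_n=Ab+\sum_{j<n}g_j$. By ``game $n$'' we mean \eqref{eq:aniso} with $f=f_n$ and $u_0=0$. It satisfies \eqref{H1} and \eqref{H2}. By \eqref{eq:force}, both components of $D_qf_n$ are nonnegative. Since $(\gamma_j)$ decreases, we also have
\begin{equation}\label{eq:cone}
\partial_bf_{n+1}\ge\gamma_n\,\partial_af_{n+1}.
\end{equation}
Along a trajectory, $\dot p=D_qf_n$ and $p_0=0$. Hence the components of $p$ and of $\dot x$ are nonnegative and nondecreasing in time. In particular $\ell_j(x_s)\le\ell_j(x_t)$ for all $j$. By \eqref{eq:force}, the force along a trajectory ending in $B_R$ is then bounded in terms of $R$, $A$ and the parameters $N$ alone. So game $n$ satisfies \eqref{B}, and Proposition \ref{prop:flow} applies to it.

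\smallskip
{\bf Step 3.} \emph{The cascade.} We choose the parameters inductively, together with probability measures $\mu_n$ on $\{y_1,\dots,y_n\}$, so that the following holds.
\begin{itemize}
\item[$(I_n)$] In game $n$, the equilibrium with horizon $1$ and $\sigma_1=\mu_n$ satisfies $\sigma_{1-\tau_n}(\{b<-n\})>0$.
\end{itemize}
For $n=1$ take $\mu_1=\delta_0$. Then $\dot b_s=h_2'(As)$, and $(I_1)$ holds if $A$ is large.

Assume $(I_n)$. For the wall $g_n$, take $\theta=\frac12\cT(\sigma_{1-\tau_n})>0$, and choose $N$ so that
\begin{equation}\label{eq:N}
\tau_n\,h_1'\big(N\tau_n(\chi\chi')(\Delta_n/2)\big)\ge\Delta_n .
\end{equation}
Fix $Y$ with law $\mu_n$. Let $Z^\e$ be the equilibrium of game $n+1$ with horizon $1$ which ends at $Y$. Its paths stay in $\{\ell_n\le0\}$, because $\ell_n(y_j)\le0$ for $j\le n$. Hence $\Theta=\e$ at all times, and $\lambda_n=0$ along these paths. Thus $Z^\e$ solves the equations of game $n$ up to an error $N\e M$. By Step 2 it is bounded uniformly in $\e$. By \eqref{eq:stab}, it tends to the equilibrium of $(I_n)$ as $\e\to0$.

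Fix $\e$ so small that $N\e M\le2^{-n}$ and $\cT(\sigma^\e_{1-\tau_n})\ge\theta$. The function $s\mapsto\cT(\sigma^\e_s)$ is nonincreasing, so $w=0$ for $s\le1-\tau_n$. Let $(x,p)$, with $x=(a,b)$, be the trajectory of $Z^\e$ ending at $y_{n+1}$. By \eqref{eq:force},
\[
\dot p^1_s\ge N(\chi\chi')(\ell_n(x_s))\qquad\text{for }s\le1-\tau_n .
\]

\emph{Claim 2.} We have $b_{1-\tau_{n+1}}<-(n+1)$.

\emph{Proof of Claim 2.} Note that $\ell_n(x_1)=\Delta_n$. Suppose that $\ell_n(x_{1-2\tau_n})\ge\Delta_n/2$. Then the same holds at all later times, so $p^1\ge N\tau_n(\chi\chi')(\Delta_n/2)$ on $[1-\tau_n,1]$. By \eqref{eq:N}, $a$ increases by at least $\Delta_n$ on this interval. This gives $\ell_n(x_{1-2\tau_n})\le0$, a contradiction.

Hence the displacement $(D_1,D_2)=x_1-x_{1-2\tau_n}$ satisfies $D_1+\gamma_nD_2>\Delta_n/2$. If $D_1\le\Delta_n/4$, then $D_2>\Delta_n/(4\gamma_n)=4(n+1)$. If $D_1>\Delta_n/4$, we use that $p^2\ge\gamma_np^1$ by \eqref{eq:cone}. Then \eqref{eq:gap}, Jensen's inequality and \eqref{eq:tau} give
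\[
D_2\ge c\,\gamma_n^{m_2-1}\int_{1-2\tau_n}^1\dot a_s^{\,\vartheta}\,ds\ge c\,\gamma_n^{m_2-1}D_1^\vartheta(2\tau_n)^{1-\vartheta}>4(n+1).
\]
The interval $[1-\tau_{n+1},1]$ is the last quarter of $[1-2\tau_n,1]$, and $\dot b$ is nondecreasing. So $b$ increases on it by at least $D_2/4>n+1$. Since $b_1=0$, the claim follows.

Put $\mu_{n+1}=(1-\eta)\mu_n+\eta\delta_{y_{n+1}}$. In game $n+1$ the map $\mu\mapsto\bz(1,y_{n+1},\mu)$ is continuous. Claim 2 therefore gives $(I_{n+1})$ for small $\eta>0$.

\smallskip
{\bf Step 4.} \emph{Conclusion.} Define
\[
f=Ab+\sum_{n\ge1}g_n,\qquad\mathcal F(\nu)=A\int b\,\nu(dq)+\sum_{n\ge1}\mathcal G_n(\nu).
\]
On $B_n\times\cP(B_n)$ the sums are finite, and $D_qf=D_qf_n$. So $f$ and $\mathcal F$ are smooth, $D_qf=\nabla_w\mathcal F$, and the lift of $\mathcal F$ is convex.

Consider the equilibria of game $n$ with horizon $t\in[0,1]$ and $\sigma_t=\mu_n$. The number $\max_s\|X_s\|_\infty$ is continuous in $t$. It is less than $1$ at $t=0$, and larger than $n$ at $t=1$ by $(I_n)$. Choose a horizon $t_n$ for which it equals $n$. The corresponding equilibrium stays in $B_n$, so it is also an equilibrium for $f$. One of its finitely many paths covers a distance at least $n-1$, and the speed of that path is greatest at time $t_n$. If $u$ were a classical solution, Lemma \ref{lem:unique} would give a point $q_n\in B_1$ with
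\[
\big|DH_0\big(D_qu(t_n,q_n,\mu_n)\big)\big|\ge n-1 .
\]
This is impossible for large $n$, since $D_qu$ is continuous on the compact set $[0,1]\times B_1\times\cP(B_1)$.
\end{proof}

\appendix

\section{The remaining hypotheses cannot be dropped}\label{app}

\subsection{Displacement convexity is necessary}

\begin{proposition}
Let $H=|p|^2/2$. Let $u_0$ satisfy \eqref{H1}, with $D_qu_0=\nabla_w\mathcal U_0$ for a $C^1$ function $\mathcal U_0$ on $\cP_c$. Then \eqref{ME} has a global classical solution on $\cP_c$ if and only if the lift of $\mathcal U_0$ is convex.
\end{proposition}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}. For necessity we use Krasnosel'skii's bifurcation argument for gradient maps. Suppose that the lift is not convex. By density, its restriction $U$ to the functions which are constant on the cells of some finite partition of $\Omega$ is not convex. The function $U$ is $C^2$, with $L^2$-gradient $G(X)=D_qu_0(X,\sharp X)$. Its Hessian has a negative eigenvalue at some $X$.

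Let $h$ minimize $U(X+h)-U(X)-\E[G(X)\cdot h]$ on the sphere $\|h\|_2=\delta$. Then $G(X+h)-G(X)=\lambda h$ for some $\lambda\in\R$. By Taylor's formula, $\lambda\delta^2$ is twice the minimum, up to $o(\delta^2)$. So $\lambda<0$ for small $\delta$. The equilibria with positions $X+sG(X)$ and $X+h+sG(X+h)$ meet at time $-1/\lambda$ with different momenta. By Lemma \ref{lem:unique} there is no global classical solution.
\end{proof}

\subsection{Data of class $C^{1,1}$ are not enough}
Let $d=1$, $H=p^2/2$ and $u_0(q,\mu)=\frac12(q_+)^2+\int y\,\mu(dy)$. These data are displacement monotone and have Lipschitz gradients. By Lemma \ref{lem:unique}, a classical solution would satisfy
\[
u(t,0,\delta_y)=y\quad\text{for }y\le0,\qquad u(t,0,\delta_y)=\frac y{1+t}\quad\text{for }y\ge0 .
\]
For $t>0$ this is not differentiable at $y=0$. So there is no classical solution on any time interval.

\subsection{The bound on the mixed derivatives is needed}
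Let $d=1$. Choose $\varphi\in C^\infty(\R)$ with $\varphi'\ge0$, $0\le\varphi''\le1$, and $\varphi'(r)=r$ for $r\ge1$. Put
\[
H(q,p)=\varphi(p^2+q)-\tfrac12q^2,\qquad u_0(q)=-q .
\]
Then $H$ is convex in $p$ and concave in $q$. Thus \eqref{H1}, \eqref{H2}, \eqref{H4} and \eqref{H5} hold, whereas $D_qD_pH$ grows linearly in $p$. For $t<1$ let
\[
p_s=-\frac1{1-s},\qquad x_s=\frac12\big(p_t^4\,p_s^{-2}-p_s^2\big),\qquad0\le s\le t .
\]
Along this curve $p^2+x\ge1$. One checks that $\dot x=2p(p^2+x)$ and $\dot p=-p^2$, which is \eqref{eq:Ham}. Since $x_t=0$, Lemma \ref{lem:unique} forces $D_qu(t,0,\delta_0)=-1/(1-t)$. So no classical solution exists up to time $1$.

\subsection{The solution need not extend to $\cP_2$}
Let $d=2$, $q=(a,b)$ and $H=\sqrt{1+(p^1)^2}$. Put $\phi(b)=\sin(e^b)$, choose a smooth $\varphi$ with $\varphi''\ge|\phi''|+(\phi')^2$, and let
\[
u_0(q,\mu)=g(q)+\int a'\,\mu(da',db'),\qquad g(a,b)=\tfrac12a^2+\tfrac12\phi(b)\sin a+\varphi(b).
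\]
The function $g$ is convex, since $\partial^2_{aa}g\ge\frac12$, $|\partial^2_{ab}g|\le\frac12|\phi'|$ and $\partial^2_{bb}g\ge(\phi')^2$. So the data are smooth on $\cP_2$ and satisfy \eqref{H1}--\eqref{H5}.

By \eqref{eq:u}, on $\cP_c$ we have $u(1,q,\mu)=v(q)+\int S\,d\mu$ for some function $v$, where $S=S(a,b)$ is determined by
\[
S+\frac{\partial_ag(S,b)}{\sqrt{1+\partial_ag(S,b)^2}}=a .
\]
At $y_n=(0,\log(n\pi))$ we find $S=0$ and $|\partial_bS|=n\pi/4$. By uniqueness and continuity, a classical solution on $\cP_2$ would satisfy $\nabla_wu(1,q,\mu)=DS$ for all $\mu$. The probability measure $\mu$ proportional to $\sum_nn^{-2}\delta_{y_n}$ belongs to $\cP_2$, but $DS\notin L^2(\mu)$. Hence there is no classical solution on $[0,1]\times\R^2\times\cP_2$.

\end{document}
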